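\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lX}{\mathbf{X}}
\newcommand{\lF}{\mathbf{F}}
\newcommand{\lG}{\mathbf{G}}
\newcommand{\lU}{\mathbin{\mathbf{U}}}
\newcommand{\lR}{\mathbin{\mathbf{R}}}
\newcommand{\lW}{\mathbin{\mathbf{W}}}
\newcommand{\lM}{\mathbin{\mathbf{M}}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\prop}{\mathsf{Prop}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Learn}{\mathsf{Learn}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Smp}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

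\title{Learning Temporal Properties:\\ Fixed Alphabets and Optimal Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a smallest LTL formula that separates positive from negative examples. Bordais, Neider and Roy proved it $\NP$-complete for every set of operators containing a binary one, when the number of propositions is unbounded. We strengthen this theorem in two directions. First, learning full LTL, until included, is $\NP$-complete with a single proposition. Second, on samples of size $N$ it is $\NP$-hard, under randomized reductions, to tell whether the optimum is at most $N^{\eps}$ or more than $N^{1-\eps}$. This exponent is optimal, and we determine the sets of operators for which the gap holds. With a single proposition we obtain the gap $N^{\eps}$ versus $N^{1/2-\eps}$. For any fixed set of at least twelve propositions, we classify every set of operators as polynomial, hard but approximable within a constant, or hard to approximate within $N^{1/3-\eps}$. The lower bounds carry over to CTL and ATL.
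\end{abstract}

\section{Introduction}

Specifications in Linear Temporal Logic (LTL)~\cite{Pnueli} are difficult to write by hand, and many tools now infer them from observed executions, see for instance~\cite{NG}. The underlying task is \emph{passive learning}: from positive and negative examples, find a small formula that holds on the former and fails on the latter.

Bordais, Neider and Roy~\cite{BNR} showed that this task is $\NP$-complete as soon as one binary operator may be used freely. Their reductions bound the size of a formula from below by counting the propositions it mentions. This leaves two questions. Is the problem still hard when the propositions are fixed in advance? Can one at least find a formula that is not much larger than the smallest one?

\textbf{Table~\ref{tab} collects our answers.} In Section~\ref{sec:det} we show, by deterministic reductions, that one proposition suffices for the $\NP$-completeness of full LTL, and that four suffice for every fragment with a binary temporal operator. In Section~\ref{sec:gap} we treat approximation, for all sets of operators. The gap reductions of that section are randomized, with one-sided error. In particular, unless $\NP=\mathsf{ZPP}$, no polynomial-time algorithm always finds a formula of size polynomial in the optimum, even with one proposition. This is the analogue for LTL of the theorem of Pitt and Warmuth on automata~\cite{PW}. Section~\ref{sec:ctl} transfers the lower bounds to CTL and ATL.

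\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Operators (first row that applies) & $\prop$ in the input & $\prop$ fixed, $|\prop|\ge 12$\\ \hline
no binary operator & $\mathsf P$~\cite{BNR} & $\mathsf P$~\cite{BNR}\\
within $\{\lF,\lor\}$ or $\{\lG,\land\}$ & size $O(\opt^2\log N)$ & $\mathsf P$\\
within $\{\lX,\lF,\lor\}$ or $\{\lX,\lG,\land\}$ & size $O(\opt^2\log N)$ & $\NP$-c, size $O(\opt)$\\
no temporal operator & $N^{1-\eps}$-hard$^*$ & $\mathsf P$\\
within $\{\lX,\neg,\Leftrightarrow,\oplus\}$ & $N^{1-\eps}$-hard$^*$ & $\NP$-c$^*$, size $O(\opt)$\\
any other set & $N^{1-\eps}$-hard$^*$ & $N^{1/3-\eps}$-hard$^*$\\ \hline\hline
full LTL, one proposition & \multicolumn{2}{c|}{$\NP$-c, and $N^{1/2-\eps}$-hard$^*$}\\ \hline
\end{tabular}
\caption{Learning LTL from samples of size $N$. ``Size'' is what an efficient algorithm achieves, ``$\gamma$-hard'' means hard to approximate within $\gamma$, and $^*$ marks randomized reductions.}
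\label{tab}
\end{table}

\paragraph{Related Works.}
Apart from~\cite{BNR}, the closest work is that of Mascle, Fijalkow and Lagarde~\cite{MFL}, which extends~\cite{FL}. They work with finite words and syntax-tree size, and classify the fragments of $\{\lX,\lF,\lG,\land,\lor\}$ over a fixed alphabet as polynomial or $\NP$-complete. They do not treat until, for which we know of no earlier hardness result over a fixed alphabet. Their inapproximability results are $\mathsf{APX}$-hardness for $\{\lX,\land\}$ and $\{\lX,\lor\}$, and a logarithmic factor for $\{\lF,\land\}$ over an unbounded alphabet. For Boolean formulas, strong lower bounds are known under cryptographic assumptions~\cite{KV,tC} and, in the monotone case, under the randomized exponential time hypothesis~\cite{CRGS}.

Section~\ref{sec:gap} rests on two earlier ideas. The first is Song's theorem~\cite{Song} that syndrome decoding is hard to approximate within $n^{1-\eps}$, which improves on~\cite{OpenAI}. For the fragment $\{\oplus\}$, our Theorem~\ref{thm:input} is essentially that theorem. The second is Hirahara's method~\cite{Hirahara}, developed further in~\cite{HN}, of hiding the label of an example in a secret sharing whose shares are masked by random tables. We analyse the masks by a Fourier computation in the style of~\cite{Sherstov}, followed by Occam's razor~\cite{BEHW}.

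\section{Definitions}

\paragraph{Some notations}
Positions in a word start at $0$, and $[i,j]$ is a set of consecutive integers. An ultimately periodic word $w=u\cdot v^\omega\in(2^{\prop})^\omega$ has size $|w|=|u|+|v|$. When $\prop=\{p\}$, we write $1$ and $0$ for the letters $\{p\}$ and $\emptyset$.

\paragraph{Syntax and semantics}
The set $\Op$ consists of the eighteen operators of~\cite{BNR}: the unary operators $\neg,\lX,\lF,\lG$, the binary temporal operators $\lU,\lR,\lW,\lM$, and the ten binary Boolean connectives that depend on both arguments. Exclusive or is written $\oplus$. The semantics is the usual one, in which $\lF,\lG,\lU$ include the present position and
\[
\alpha\lR\beta\equiv\neg(\neg\alpha\lU\neg\beta),\qquad
\alpha\lW\beta\equiv(\alpha\lU\beta)\lor\lG\alpha,\qquad
\alpha\lM\beta\equiv(\alpha\lR\beta)\land\lF\alpha .
\]
For $\mathsf O\subseteq\Op$, an \emph{$\mathsf O$-formula} is built from propositions with operators of $\mathsf O$. There are no constants, and negation is available only if $\neg\in\mathsf O$. As in~\cite{BNR}, the \emph{size} of a formula is its number of distinct subformulas.

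\paragraph{Decision problems}
A \emph{sample} $\Smp$ consists of a set $\prop$ and finite sets of positive and negative ultimately periodic words. Its size $N$ is $|\prop|$ plus the sizes of the words, so each letter counts as one unit, as in~\cite{BNR}. A formula \emph{separates} $\Smp$ if it accepts the positive words and rejects the negative ones. We let $\opt=\opt_{\mathsf O}(\Smp)$ be the least size of a separating $\mathsf O$-formula, or $\infty$.

The problem $\Learn(\mathsf O)$ asks, given $\Smp$ and $B$ in unary, whether $\opt\le B$. It is in $\NP$. Its restriction to a fixed set of propositions is $\Learn(\mathsf O,\prop)$. Hardness passes to larger sets of propositions, because adding a copy of an existing proposition does not change $\opt$.

A promise problem is \emph{$\NP$-hard under randomized reductions} if a randomized polynomial-time algorithm maps satisfiable 3-CNFs to yes-instances always, and unsatisfiable ones to no-instances with probability at least $2/3$. Such a problem is not in $\mathsf P$ unless $\NP=\mathsf{ZPP}$. We say that $\opt$ is \emph{hard to approximate within $\gamma(N)$} if distinguishing $\opt\le B$ from $\opt>\gamma(N)B$ is hard in this sense.

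\paragraph{Duality and constants}
Each operator has a dual, obtained by negating its arguments and its value. Duality exchanges $\land$ with $\lor$, $\oplus$ with $\Leftrightarrow$, $\lF$ with $\lG$, $\lU$ with $\lR$, and $\lW$ with $\lM$, and it fixes $\lX$ and $\neg$. Complementing all letters and swapping positive and negative words turns an instance for $\mathsf O$ into an equivalent one for the dual set, with the same $N$ and $\opt$. So every result for $\mathsf O$ holds for its dual.

Our samples may contain propositions $\top$ and $\bot$ that hold everywhere and nowhere. We say that $\mathsf O$ \emph{expresses} a connective if it can be defined from $\top$, $\bot$ and the Boolean operators of $\mathsf O$. Each use of it then costs $O(1)$ subformulas.

\begin{observation}\label{obs:bool}
If $\mathsf O$ contains a binary connective, then one of the following holds.
\begin{enumerate}
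\item[(B1)] $\mathsf O$ expresses both $\land$ and $\lor$.
\item[(B2)] The binary connectives of $\mathsf O$ lie in $\{\Leftrightarrow,\oplus\}$, and $\mathsf O$ expresses $\oplus$.
\item[(B3)] $\mathsf O$ has a single Boolean operator, which is $\lor$ or $\land$.
\end{enumerate}
\end{observation}
\begin{proof}
With constants, each of the six connectives other than $\land,\lor,\Leftrightarrow,\oplus$ is functionally complete, and each of $\Leftrightarrow,\oplus$ defines negation.
\end{proof}

\section{Learning with few propositions is $\NP$-complete}\label{sec:det}

This section proves the following theorem. Its reductions are deterministic.

\begin{theorem}\label{thm:det}
The problem $\Learn(\mathsf O,\prop)$ is $\NP$-complete in both cases below.
\begin{enumerate}
\item[(a)] $\mathsf O$ contains a binary temporal operator and $|\prop|\ge4$.
\item[(b)] $\mathsf O\supseteq\{\lX,\lG,\lU\}$ and $|\prop|\ge1$. This includes full LTL.
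\end{enumerate}
\end{theorem}

\paragraph{Overview of the reductions.}
We use a word that has period two up to a distant position, and we require the formula to distinguish positions $0$ and $2$. One operator can bring the end of the periodicity at most one position closer to the origin. We choose the size bound so that every subformula has to do so. The formula is then a chain, and the few choices left at each link encode a solution of an $\NP$-complete problem.

\subsection{Two lemmas on periodic prefixes}

When a word $v$ is fixed, $\psi(i)\in\{0,1\}$ denotes the truth value of $\psi$ at position $i$ of $v$. We say that a formula \emph{passes} at $i$ in the following cases:
\[
\begin{array}{ll}
\lF\alpha:\ \alpha(i)=0, &\qquad \alpha\lU\beta,\ \alpha\lW\beta:\ \alpha(i)=1\text{ and }\beta(i)=0,\\
\lG\alpha:\ \alpha(i)=1, &\qquad \alpha\lR\beta,\ \alpha\lM\beta:\ \alpha(i)=0\text{ and }\beta(i)=1.
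\end{array}
\]
Let $\theta$ have one of these six forms. By the unfolding laws, $\theta(i)=\theta(i+1)$ if $\theta$ passes at $i$. Otherwise $\theta(i)$ is the value at $i$ of the last argument of $\theta$.

The first lemma is a case of the stuttering principle~\cite{KS}.

\begin{lemma}\label{lem:X}
A formula that distinguishes $0^L1^\omega$ from $0^{L+1}1^\omega$ has at least $L$ subformulas whose top operator is $\lX$.
\end{lemma}
\begin{proof}
Let $v=0^{L+1}1^\omega$. If the arguments of an operator other than $\lX$ are constant on $[0,m]$, then so is the result. By induction, a formula with at most $j\le L$ nested operators $\lX$ is constant on $[0,L-j]$. Distinguishing positions $0$ and $1$ therefore needs $j\ge L$.
\end{proof}

Let $t(\psi)$ be the least $i$ with $\psi(i)\ne\psi(i+2)$, or $\infty$. Call $\psi$ an \emph{$i$-step} if it is constant on $[0,i+1]$ and takes the other value at $i+2$. The step is \emph{rising} if $\psi(0)=0$, and \emph{falling} otherwise.

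\begin{lemma}\label{lem:chain}
Assume that $t(p)=D\ge1$ for one proposition $p$, and that $t=\infty$ for all others. Let $\varphi$ satisfy $t(\varphi)=0$ and have at most $D$ non-atomic subformulas. Then these can be listed as $\psi_0=\varphi,\psi_1,\dots,\psi_{D-1}$ so that, with $\psi_D=p$, the following holds for all $i<D$.
\begin{enumerate}
\item We have $t(\psi_i)=i$, and the top operator of $\psi_i$ is temporal. One argument of $\psi_i$ is $\psi_{i+1}$. The other one, if any, is a proposition or some $\psi_j$ with $j>i$.
\item If that operator is not $\lX$, then $\psi_i$ is an $i$-step, and it passes at $i$ and $i+2$ but not at $i+1$.
\item If $\psi_{i+1}$ is an $(i+1)$-step, then $\psi_i$ is an $i$-step in the same direction. In the rising case, $\psi_i$ is $\lX\psi_{i+1}$, $\gamma_i\lU\psi_{i+1}$ or $\gamma_i\lW\psi_{i+1}$, where $\gamma_i(i)=\gamma_i(i+2)=1$.
\end{enumerate}
\end{lemma}
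\begin{proof}
Let $\theta$ be non-atomic, and let $m$ be the least value of $t$ on its arguments. For a Boolean operator $t(\theta)\ge m$, and for $\lX$ we have $t(\theta)\ge m-1$.

For any other operator, suppose that $i<m$ and $\theta(i)\ne\theta(i+2)$. The arguments have the same values at $i$ and $i+2$, so $\theta$ passes at both positions. It does not pass at $i+1$, since otherwise $\theta(i)=\theta(i+2)$. If we had $i+1<m$, the arguments would also agree at $i+1$ and $i+3$, giving $\theta(i)=\theta(i+1)=\theta(i+3)=\theta(i+2)$. Hence $i=m-1$. So $t(\theta)\ge m-1$ here too. In case of equality, $\theta$ has period two on $[0,i+1]$ and $\theta(i)=\theta(i+1)$, so $\theta$ is an $i$-step.

Now descend from $\varphi$, always moving to an argument with the least value of $t$. This value starts at $0$, grows by at most one per move, and is at least $D$ when we reach a proposition. So the path contains all the non-atomic subformulas, there are exactly $D$ of them, and each move adds exactly one. This proves items 1 and 2.

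For item 3, by duality let $\psi_{i+1}$ be rising, so that it is false on $[0,i+2]$. The case of $\lX$ is clear. Otherwise $\psi_i$ passes at $i$ but not at $i+1$, so it has a second argument $\gamma\ne\psi_{i+1}$ with $\gamma(i)\ne\gamma(i+1)$. Since $\psi_i$ passes at $i$, we have $\gamma(i)=1$, and $\psi_i$ is one of
\[
\gamma\lU\psi_{i+1},\qquad\gamma\lW\psi_{i+1},\qquad\psi_{i+1}\lR\gamma,\qquad\psi_{i+1}\lM\gamma .
\]
In all four cases $\psi_i(i+1)=0$. Thus $\psi_i$ is rising, and $\psi_i(i+3)=\psi_i(i+2)=1$. By item 1 we have $t(\gamma)\ge i+2$, so $\gamma(i+2)=1$ and $\gamma(i+3)=0$. This excludes the last two forms, because they imply $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}: with four propositions}

By duality, assume that $\mathsf O$ contains $\lU$ or $\lW$. Consider a 3-CNF over $x_0,\dots,x_{m-1}$. By adding two fresh variables, assume that it has a positive unit clause and a negative unit clause.

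\begin{definition}
Let $D=2m$ and $\prop=\{p,a,b,c\}$. In the word $u$, the propositions $a,b$ hold at the even positions, $c$ at the odd positions, and $p$ from position $D$ on. The word $v$ is the same, except that $p$ holds from position $D+2$ on. For a clause $C$, obtain $u_C$ from $u$ by removing $a$ at position $2j$ for each $x_j\in C$, and $b$ at position $2j$ for each $\neg x_j\in C$. Obtain $u'$ from $u$ by removing $c$ at position $1$.

The positive words are $u$ and $\{p\}\emptyset^\omega$. The negative words are $v$, $u'$ and all $u_C$. The bound is $B=D+4$.
\end{definition}

\begin{lemma}
We have $\opt\le B$ if and only if the 3-CNF is satisfiable.
\end{lemma}
\begin{proof}
Call a formula \emph{regular} if it has the form $\gamma_0\lU(\gamma_1\lU\cdots(\gamma_{D-1}\lU p))$, where any $\lU$ may be replaced by $\lW$, with $\gamma_i\in\{a,b\}$ for even $i$ and $\gamma_i=c$ for odd $i$. It encodes the assignment in which $x_j$ is true if and only if $\gamma_{2j}=a$.

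None of $a,b,c$ holds at two consecutive positions in the sample, so each operator advances by at most one position. Hence a regular formula rejects $v$. It accepts $u$, $u'$ or $u_C$ exactly when $\gamma_i$ holds at position $i$ of that word for all $i<D$. It also accepts $\{p\}\emptyset^\omega$. So it separates the sample if and only if its assignment satisfies every clause. Its size is at most $B$.

Conversely, let $\varphi$ be separating and of size at most $B$. For each proposition, some negative word differs from $u$ in that proposition only. So all four occur in $\varphi$, which leaves at most $D$ non-atomic subformulas. As $u$ is the suffix of $v$ at position $2$, Lemma~\ref{lem:chain} applies on $v$, where $p$ is a rising $D$-step. By item 3, every $\psi_i$ is rising and has one of the three forms listed there. All $\psi_j$ with $j>i$ are false at position $i$, so $\gamma_i$ is one of $a,b,c$, with the parity required of a regular formula. If some $\psi_i$ were $\lX\psi_{i+1}$, then $\varphi$ would reject $\{p\}\emptyset^\omega$. Thus $\varphi$ is regular.
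\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}: with one proposition}

We reduce from the hitting set problem~\cite{Karp}. Its input is a non-empty family $\mathcal C$ of non-empty subsets of $[0,l-1]$ and an integer $k\le l$. It asks for a set of at most $k$ elements that meets every $C\in\mathcal C$.

\begin{definition}
Let $u=(10)^l1^\omega$, $v=(10)^{l+1}1^\omega$ and $L=2l-k$. For $C\in\mathcal C$, obtain $u_C$ from $u$ by writing $0$ at position $2j$ for each $j\in C$.

The positive words are $u$ and $0^L1^\omega$. The negative words are $v$, $0^{L+1}1^\omega$ and all $u_C$. The bound is $B=2l+2$.
\end{definition}

\begin{lemma}
We have $\opt\le B$ if and only if $\mathcal C$ has a hitting set of size at most $k$.
\end{lemma}
\begin{proof}
Let $H$ be a hitting set of size exactly $k$. Put $\varphi_{2l}=\lG p$. For $i<2l$, put $\varphi_i=p\lU\varphi_{i+1}$ if $i/2\in H$, and $\varphi_i=\lX\varphi_{i+1}$ otherwise. Then $\varphi_0$ has size $B$. In each word of the sample, $\lG p$ holds exactly on the final block of ones, and no two consecutive ones occur before that block. So, until the block is reached, each operator advances by at most one position, and $\lU$ does so only on a $1$. It follows that $\varphi_0$ accepts $u$ and rejects $v$ and every $u_C$. It accepts $0^j1^\omega$ if and only if $j\le L$.

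Conversely, let $\varphi$ be separating and of size at most $B$. Lemma~\ref{lem:chain} applies on $v$ with $D=2l+1$. By Lemma~\ref{lem:X}, at most $k+1$ of the formulas $\psi_0,\dots,\psi_{D-1}$ have a top operator other than $\lX$. At least one does, since $\lX^Dp$ accepts $u_C$. Let $\psi_b$ be the last such formula, so that $\psi_j=\lX^{D-j}p$ for $j>b$.

By items 2 and 3, the formulas $\psi_b,\dots,\psi_0$ are steps in the same direction. They are rising because $\varphi$ rejects $v$. So each $\psi_i$ with $i<b$ is $\lX\psi_{i+1}$, or has a left argument $\gamma_i$ that holds at position $i+2$ of $v$, which is position $i$ of $u$. For $i<j\le b$, the formula $\psi_j$ is false there. Hence $\gamma_i=\lX^{r_i}p$ for some $r_i\ge0$. Let $H$ be the set of all $j\in[0,l-1]$ such that $2j=i+r_i$ for one of these indices $i$. Then $|H|\le k$.

Suppose that some $C\in\mathcal C$ misses $H$. Then each $\gamma_i$ holds at position $i$ of $u_C$. We claim that $\psi_b$ holds at position $b$ of $u_C$. The formula $\psi_{b+1}=\lX^{2l-b}p$ holds from position $b$ on, both in $u$ and in $u_C$. By item 2, $\psi_b$ passes at position $b$ of $u$. So it is one of
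\[
\lG\psi_{b+1},\qquad\psi_{b+1}\lU\gamma,\qquad\psi_{b+1}\lW\gamma,\qquad\gamma\lR\psi_{b+1},\qquad\gamma\lM\psi_{b+1},
\]
with $\gamma=\lX^rp$ for some $r$. As $\gamma$ eventually holds in $u_C$, each of these is true at position $b$. By downward induction, $\psi_i$ holds at position $i$ of $u_C$ for all $i\le b$. Thus $\varphi$ accepts $u_C$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:det}.

\section{Learning is hard to approximate}\label{sec:gap}

\subsection{Our results}

Throughout, $\eps\in(0,1/4)$ is an arbitrary constant. We begin with the setting of~\cite{BNR}.

\begin{theorem}\label{thm:input}
Let $\mathsf O$ contain a binary operator, and let $\prop$ be part of the input. If $\mathsf O$ is contained in $\{\lX,\lF,\lor\}$ or in $\{\lX,\lG,\land\}$, then distinguishing $\opt\le N^\eps$ from $\opt>N^{1-\eps}$ takes polynomial time. For every other $\mathsf O$, it is $\NP$-hard under randomized reductions.
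\end{theorem}

The exponent is optimal for full LTL, where a separating formula of size $O(N)$ is easy to find whenever one exists (Lemma~\ref{lem:algo}). The next two theorems concern fixed sets of propositions.

\begin{theorem}\label{thm:one}
Let $\mathsf O\supseteq\{\lX,\lF,\neg,\land\}$ and $|\prop|=1$. Distinguishing $\opt\le N^\eps$ from $\opt>N^{1/2-\eps}$ is $\NP$-hard under randomized reductions.
\end{theorem}

\begin{theorem}\label{thm:fixed}
Fix $\mathsf O\subseteq\Op$ and a set $\prop$ of at least twelve propositions.
\begin{enumerate}
\item[(i)] If $\mathsf O$ has no binary operator, has no temporal operator, or is contained in $\{\lF,\lor\}$ or $\{\lG,\land\}$, then $\Learn(\mathsf O,\prop)$ is in $\mathsf P$.
\item[(ii)] Otherwise, if $\mathsf O$ is contained in $\{\lX,\lF,\lor\}$, $\{\lX,\lG,\land\}$ or $\{\lX,\neg,\Leftrightarrow,\oplus\}$, then $\Learn(\mathsf O,\prop)$ is $\NP$-hard under randomized reductions. Given $B\ge\opt$ in unary, a separating formula of size $O(B)$ can be found in polynomial time.
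\item[(iii)] In all remaining cases, $\opt$ is hard to approximate within $N^{1/3-\eps}$.
\end{enumerate}
\end{theorem}

\subsection{A common recipe for the lower bounds}

We first build labelled examples that no short description can fit when a given 3-CNF is unsatisfiable. This step does not depend on the operators. For each fragment, it then remains to encode examples as words so that a small formula exists in the satisfiable case.

We use the hardness of syndrome decoding in the form below. The \emph{weight} $|z|$ of a vector is its number of non-zero entries. Appendix~\ref{app} contains a short proof, to keep the paper self-contained.

\begin{theorem}[Song~\cite{Song}]\label{thm:song}
For every $\delta\in(0,1)$, a deterministic polynomial-time algorithm maps each 3-CNF $\Phi$ to a system $Az=b$ over $\F_2$ in $n\ge|\Phi|$ unknowns such that:
\begin{itemize}
\item if $\Phi$ is satisfiable, some solution has weight at most $n^\delta$;
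\item otherwise, every solution has weight more than $n^{1-\delta}$.
\end{itemize}
\end{theorem}

Fix such a system. The constant $\delta$ will be small in terms of $\eps$, and by padding we may assume $n$ to be large. Let $s$ be the least even integer with $s\ge n^\delta$, and let $h=\lfloor n^{1-\delta}\rfloor$.

\begin{definition}\label{def:ex}
Let $\lambda$ be a power of two with $2\le\lambda<2n$. An \emph{example} is a pair $e=(r,y)\in[1,\lambda]^n\times\F_2^n$. Draw uniformly random tables $f_1,\dots,f_n\colon[1,\lambda]\to\F_2$, once and for all. Then draw $h\lambda$ labelled examples independently, as follows. Choose $r$ uniformly, and choose a uniform vector $\rho$ over $\F_2$ indexed by the rows of $A$. Set
\[
y_i=(A^{\mathsf T}\rho)_i+f_i(r_i),\qquad \mathrm{label}=b\cdot\rho .
\]
\end{definition}

\begin{lemma}\label{lem:core}
If $\Phi$ is satisfiable, there is a set $Z$ of at most $s$ indices such that every drawn example has label $\sum_{i\in Z}(y_i+f_i(r_i))$.

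If $\Phi$ is unsatisfiable, let $\mathcal G$ be a family of at most $2^{h\lambda/16}$ functions from examples to $\F_2$, fixed before the random choices. With probability at least $2/3$, no function in $\mathcal G$ agrees with all the labels.
\end{lemma}
\begin{proof}
If $Az=b$, then $b\cdot\rho=z\cdot A^{\mathsf T}\rho$. This gives the first statement, with $Z$ the support of $z$.

Now let $\Phi$ be unsatisfiable and $g\in\mathcal G$. For each $r$, take the Fourier expansion $(-1)^{g(r,y)}=\sum_z\hat g_r(z)(-1)^{z\cdot y}$, so that $\sum_z\hat g_r(z)^2=1$. The average over $\rho$ of $(-1)^{z\cdot A^{\mathsf T}\rho+b\cdot\rho}$ is $1$ if $Az=b$, and $0$ otherwise. For fixed tables $f$, the correlation between $g$ and the label is therefore
\[
\Gamma(f)=\E_{r,\rho}\,(-1)^{g(r,y)+b\cdot\rho}
=\E_r\sum_{z\,:\,Az=b}\hat g_r(z)\prod_{i\,:\,z_i=1}(-1)^{f_i(r_i)} .
\]
View $\Gamma$ as a function of the $n\lambda$ bits of $f$. Each character above determines $z$ and the restriction $r|_z$ of $r$ to the support of $z$. It has degree $|z|$ and coefficient $\lambda^{-|z|}\,\E[\hat g_r(z)\mid r|_z]$. By Jensen's inequality, the squares of the coefficients that belong to a given $z$ sum to at most $\lambda^{-|z|}\,\E_r\,\hat g_r(z)^2$.

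Bonami's hypercontractive inequality~\cite[Chapter~9]{OD} states that $\|\Gamma\|_P^2\le\sum_S(P-1)^{|S|}\hat\Gamma(S)^2$ for every real $P\ge2$. Take $P=1+\lambda/2$. Since every solution has weight more than $h$,
\[
\|\Gamma\|_P^2\le\sum_{z\,:\,Az=b}2^{-|z|}\,\E_r\,\hat g_r(z)^2\le2^{-h}.
\]
As $h\ge4$, Markov's inequality gives $\Pr_f[\Gamma(f)\ge1/2]\le2^{P-hP/2}\le2^{-h\lambda/8}$. When $\Gamma(f)<1/2$, the function $g$ is correct on a random example with probability less than $3/4$. So some $g\in\mathcal G$ agrees with all the labels with probability at most
\[
2^{h\lambda/16}\bigl(2^{-h\lambda/8}+(3/4)^{h\lambda}\bigr)\le1/3 .\qedhere
\]
\end{proof}

An \emph{encoding} is a polynomial-time map $e\mapsto w(e)$ from examples to words over at most $17n$ propositions, which does not depend on the random choices. It turns the drawn examples into a sample, in which label $1$ means positive.

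\begin{corollary}\label{cor:no}
If $\Phi$ is unsatisfiable, then for every encoding and every $\mathsf O$ we have $\opt=\Omega(h\lambda/\log n)$ with probability at least $2/3$.
\end{corollary}
\begin{proof}
A formula of size at most $B\le2n^2$ is given by a list of its subformulas. Each entry is a proposition, or an operator with at most two pointers. So there are $2^{O(B\log n)}$ such formulas, and each defines a function of $e$. Apply Lemma~\ref{lem:core}.
\end{proof}

We take $\lambda=2$ unless stated otherwise. A \emph{feature} is then a Boolean function of one pair $(r_i,y_i)$. We count $16$ features for each $i$, hence $16n$ in all. They include the constants and are closed under negation. Lemma~\ref{lem:core} therefore gives the following.

\begin{observation}\label{obs:yes}
If $\Phi$ is satisfiable, the label is the sum modulo $2$ of a list of exactly $s$ features. The same is true of the negation of the label.
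\end{observation}

\subsection{Computing parities with subsequences}

Fragments such as $\{\lU\}$ and $\{\lF,\land\}$ cannot define exclusive or. They can, however, test for subsequences, as is exploited for $\{\lF,\land\}$ in~\cite{MFL}. We show that this is enough.

Over a set $\Sigma$ of symbols, a \emph{pattern} $x$ is a finite sequence of symbols, and a \emph{text} $T$ is a finite sequence of subsets of $\Sigma$. We write $x\preceq T$ if there are positions $j_1<\dots<j_{|x|}$ with $x_i\in T[j_i]$. This can be decided by matching each symbol as early as possible. Call $\mathsf O$ \emph{scanning} if it contains $\lU$ or $\lW$, or if it contains $\lF$ and expresses $\land$.

\begin{lemma}\label{lem:scan}
Let $\mathsf O$ be scanning. Non-empty texts $T$ can be mapped to words $w_T$ of size $O(|T|)$ over $|\Sigma|+4$ propositions, and non-empty patterns $x$ to $\mathsf O$-formulas $\varphi_x$ of size $O(|x|)$, so that $w_T\models\varphi_x$ is either always equivalent to $x\preceq T$ or always equivalent to $x\not\preceq T$.
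\end{lemma}
\begin{proof}
The four extra propositions are $\tau$, $\mathsf{end}$, $\top$ and $\bot$. Insert $\tau$ after each symbol of $x$, and $\{\tau\}$ after each letter of $T$, to obtain $x'=x'_1\cdots x'_m$ and $T'$. Then $x\preceq T$ if and only if $x'$ embeds \emph{weakly} in $T'$, that is, at non-decreasing positions.

If $\mathsf O$ contains $\lF$ and expresses $\land$, take the word $T'\emptyset^\omega$, with $\top$ added everywhere, and the formula $\lF(x'_1\land\lF(x'_2\land\cdots\lF x'_m))$.

Otherwise, complement each letter of $T'$ within $\Sigma\cup\{\tau\}$ and append $\{\mathsf{end}\}^\omega$. Let $\theta_{m+1}=\mathsf{end}$ and $\theta_i=x'_i\lU\theta_{i+1}$. On this word, $\lW$ may replace $\lU$. Every $\theta_i$ holds from position $|T'|$ on. We claim that it holds at $j<|T'|$ if and only if $x'_i\cdots x'_m$ does not embed weakly in $T'$ from $j$ on. This is clear for $i=m+1$. For $i\le m$, let $j'\ge j$ be the first position with $x'_i\in T'[j']$, or $|T'|$ if there is none. Then $\theta_i$ holds at $j$ if and only if $\theta_{i+1}$ holds somewhere in $[j,j']$. By induction, this happens exactly when $\theta_{i+1}$ holds at $j'$, and the claim follows. Take $\varphi_x=\theta_1$.
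\end{proof}

\begin{lemma}\label{lem:thr}
Let $x_1,\dots,x_m$ be patterns of length at most $\ell$, let $T_1,\dots,T_m$ be texts over $\Sigma$, and let $k\ge0$. With fresh symbols $\$$ and $\#$, put
\[
x=\prod_{i=1}^m\bigl(\$\,x_i\,\#^{m+1}\bigr),\qquad
T=\Bigl(\prod_{i=1}^m\bigl(\Sigma^\ell\,\{\$\}\,T_i\,\{\#\}\bigr)^{m+1}\Bigr)\{\#\}^k ,
\]
where $\Sigma^\ell$ is the letter $\Sigma$ repeated $\ell$ times. Then $x\preceq T$ if and only if at most $k$ indices $i$ satisfy $x_i\not\preceq T_i$.
\end{lemma}
\begin{proof}
Cut $T$ after each $\{\#\}$ into $m(m+1)+k$ \emph{units}. Let $o_i$ be the number of $j\le i$ with $x_j\not\preceq T_j$. We show by induction that earliest matching of the first $i$ factors of $x$ needs exactly $i(m+1)+o_i$ units.

Since $o_{i-1}\le m-1$, the next two units after factor $i-1$ are both built from $T_i$. The symbol $\$$ is matched in the first one. If $x_i\preceq T_i$, then $x_i$ is matched in that unit too. Otherwise its matching ends in the prefix $\Sigma^\ell$ of the second one. So factor $i$ needs $m+1$ units in the first case, and $m+2$ in the second. There are enough units for $i<m$, and there are enough for $i=m$ exactly when $o_m\le k$.
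\end{proof}

\begin{corollary}\label{cor:par}
Suppose that each example $e$ has a text $T_e$ of length at most $\ell_1$, computable in polynomial time, and each feature $a$ has a pattern $x_a$ of length at most $\ell_0$, such that $x_a\preceq T_e$ if and only if $a(e)=1$. Let $\mathsf O$ be scanning. Then there is an encoding by words of size $O(s^4(\ell_0+\ell_1))$ over $|\Sigma|+8$ propositions for which $\opt=O(s^3\ell_0)$ whenever $\Phi$ is satisfiable.
\end{corollary}
\begin{proof}
We use the classical expression of parity as a threshold of thresholds. Take a list of $s$ features, and let $\sigma$ be the number of them that hold on $e$. For each odd $j<s$, Lemma~\ref{lem:thr} gives a test for $\sigma\ge j+1$. Applied to the negated features, it gives a test for $\sigma\le j-1$. Exactly one of the two tests fails, unless $\sigma=j$, in which case both do. So $\sigma$ is even if and only if at most $s/2$ of these $s$ tests fail.

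A second application of Lemma~\ref{lem:thr}, with two more symbols, expresses this condition by one pattern of length $O(s^3\ell_0)$ and one text of length $O(s^4(\ell_0+\ell_1))$. The text does not depend on the list of features. Conclude with Lemma~\ref{lem:scan}, choosing the list of the required polarity from Observation~\ref{obs:yes}.
\end{proof}

\subsection{Approximation algorithms}

\begin{lemma}\label{lem:algo}
Given a sample and $B\ge\opt$ in unary, one can compute in polynomial time a separating $\mathsf O$-formula of the following size.
\begin{enumerate}
\item If $\lor\in\mathsf O\subseteq\{\lX,\lF,\lor\}$: size $O(B^2\log N)$, and size $O(B)$ if $\prop$ is fixed.
\item If $\oplus\in\mathsf O\subseteq\{\lX,\neg,\Leftrightarrow,\oplus\}$ and $\prop$ is fixed: size $O(B)$.
\item If $\mathsf O\supseteq\{\lX,\neg,\land\}$: size $O(N)$. Here $B$ is not needed.
\end{enumerate}
\end{lemma}
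\begin{proof}
1. Both $\lX$ and $\lF$ distribute over $\lor$, they commute, and $\lF\lF\alpha\equiv\lF\alpha$. So a formula of size at most $B$ is equivalent to a disjunction of at most $2B^2$ \emph{atoms} $\lX^ip$ or $\lX^i\lF p$, with $i<B$. Among the at most $2B|\prop|$ atoms allowed by $\mathsf O$, keep those that reject all negative words. The greedy set cover algorithm selects $O(B^2\log N)$ of them that together accept all positive words (select any one if there is no positive word). Written as $\alpha_0\lor\lX(\alpha_1\lor\lX(\cdots))$, a disjunction of $k$ atoms has size $O(B+k)$. For fixed $\prop$ we have $k=O(B)$.

2. A formula of size at most $B$ is equivalent to a constant plus a sum of atoms $\lX^ip$ with $i<B$. The constant is $0$ if $\mathsf O\subseteq\{\lX,\oplus\}$, and otherwise both constants can be defined. Gaussian elimination finds a separating expression of this form, and it has size $O(B)$.

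3. Maintain a partition of the at most $N$ positions of the sample, with a formula defining each block. As long as a block is split by a proposition, or by $\lX\chi$ where $\chi$ defines a block, split it. There are at most $N$ splits, and each adds $O(1)$ subformulas. At the end, positions in the same block have the same suffix. Output the disjunction of the blocks that contain the start of a positive word.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:input}}

The polynomial cases follow from item 1 of Lemma~\ref{lem:algo} with $B=\lfloor N^\eps\rfloor$, and from duality. For any other $\mathsf O$, Observation~\ref{obs:bool} shows that (B1) or (B2) holds, or that $\mathsf O$ or its dual is scanning. Use the features as propositions, and let $T_e$ be the single letter $\{a\mid a(e)=1\}$. Suppose that $\Phi$ is satisfiable.

Under (B1) or (B2), encode $e$ by $T_e^\omega$. In case (B2), the sum of $s$ features has a formula of size $O(s)$. The same holds in case (B1): compute each partial sum together with its negation, using the features and their negations. If $\mathsf O$ is scanning, apply Corollary~\ref{cor:par} with $x_a=a$ and $\ell_0=\ell_1=1$.

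In all cases $\opt=O(s^3)=O(n^{3\delta})$, and $n\le N=O(n+hs^4)=O(n^{1+3\delta})$. If $\Phi$ is unsatisfiable, Corollary~\ref{cor:no} gives $\opt=\Omega(n^{1-\delta}/\log n)$ with probability at least $2/3$. Taking $\delta$ small enough proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:one}}

Name the features by binary strings $a_1\cdots a_k$ of a common length $k=O(\log n)$, and let
\[
\mathrm{code}(a)=110\,a_1\,0\,a_2\,0\cdots a_k\,0 .
\]
Encode $e$ by the concatenation of the codes of the features true on $e$, followed by $0^\omega$. The factor $11$ occurs only at the start of a code. So $a(e)=1$ if and only if $\mathrm{code}(a)$ is a factor of $w(e)$. This is expressed by a formula $\lF(\ell_1\land\lX(\ell_2\land\lX\cdots))$ of size $O(\log n)$, where each $\ell_i$ is $p$ or $\neg p$.

The sum of $s$ features is a balanced $\{\land,\lor\}$-combination of $O(s^2)$ features. Hence $\opt=O(s^2\log n)$ if $\Phi$ is satisfiable. Half of the features are true on any example, so $n\le N=O(hn\log n)=O(n^2)$. Corollary~\ref{cor:no} concludes, for $\delta$ small enough.\qed

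\medskip
The same proof works in the setting of~\cite{MFL}. Drop the suffix $0^\omega$ and use two letters in place of $p$ and $\neg p$. The formula above then uses only $\lF,\lX,\land,\lor$, and its syntax tree has size $O(s^2\log n)$. The counting in Corollary~\ref{cor:no} does not depend on the semantics. So the gap of Theorem~\ref{thm:one} holds there too, with or without until.

\subsection{Proof of Theorem~\ref{thm:fixed}}

\subsubsection{Part (i)}
The case without binary operators is solved in~\cite{BNR}. In the other cases there are finitely many $\mathsf O$-formulas over $\prop$ up to equivalence. It suffices to try a fixed list of smallest representatives.

\subsubsection{Part (ii)}
Here $\mathsf O$ contains $\lX$ and a binary connective. By duality, we may assume that it contains $\lor$ or $\oplus$. The algorithms are those of Lemma~\ref{lem:algo}. Both hardness proofs use one proposition.

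\paragraph{When $\{\lX,\lor\}\subseteq\mathsf O\subseteq\{\lX,\lF,\lor\}$.}
For syntax-tree size, this case is treated in~\cite{MFL}. Shared subformulas call for an extra argument. We reduce deterministically from hitting set. Let $\pi_i=2l^2i+i^2$ for $i\in[0,l]$, and let $L=\pi_l$. The differences $\pi_i-\pi_j$ with $i>j$ are pairwise distinct, since each determines $i-j$ and $i^2-j^2$.

For each $C\in\mathcal C\cup\{\{l\}\}$, take a positive word in which $p$ holds exactly on $\{\pi_i\mid i\in C\}$. In the only negative word, $p$ holds exactly outside $\{\pi_0,\dots,\pi_l\}$. A hitting set $H$ gives the separating formula $\lX^Lp\lor\bigvee_{i\in H}\lX^{\pi_i}p$, of size $L+1+|H|$.

Conversely, let $\varphi$ be separating. It does not use $\lF$, or it would accept the negative word. Each subformula $\psi$ is thus equivalent to $\bigvee_{j\in I(\psi)}\lX^jp$ for some set $I(\psi)$, and $I(\varphi)=\{L\}\cup\{\pi_i\mid i\in H\}$ for a hitting set $H$. In particular, $\varphi$ has at least $L$ subformulas starting with $\lX$.

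Call $\psi$ \emph{large} if $|I(\psi)|\ge2$. If a large $\psi$ occurs below $d$ operators $\lX$, then $d+I(\psi)\subseteq I(\varphi)$, and this determines $d$ because differences are distinct. So, in the graph of subformulas, each edge from a large formula to a non-large one contributes a single element of $I(\varphi)$, and all elements arise in this way. Suppose that there are $m$ large subformulas, $m'$ of which are disjunctions. They have $m+m'$ outgoing edges, and at least $m-1$ of these lead to large subformulas. Thus $|H|+1\le m'+1$, and $\varphi$ has size at least $L+1+|H|$. So $\opt\le L+1+k$ exactly when there is a hitting set of size at most $k$.

\paragraph{When $\{\lX,\oplus\}\subseteq\mathsf O$.}
Take $\delta=1/4$ and $L=16n$. Encode $e$ by the list of the values of its $L$ features, followed by $0^\omega$. Add the positive word $0^L1^\omega$ and the negative word $0^{L+1}1^\omega$, and set $B=L+1+s$. If $\Phi$ is satisfiable, some formula $\lX^Lp\oplus\lX^{j_1}p\oplus\dots\oplus\lX^{j_s}p$ with $j_1,\dots,j_s<L$ is separating, and it has size at most $B$.

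By Lemma~\ref{lem:X}, a separating formula of size at most $B$ has at most $s+1$ subformulas that do not start with $\lX$. It is described by listing these, giving each argument, and the formula itself, as $\lX^j$ applied to an earlier entry with $j\le B$. There are $2^{O(s\log n)}\le2^{h/8}$ such descriptions. If $\Phi$ is unsatisfiable, then by Lemma~\ref{lem:core}, with probability at least $2/3$ none of them is separating.

\subsubsection{Part (iii)}
Suppose that neither $\mathsf O$ nor its dual is scanning. Then $\mathsf O$ contains a binary connective and no binary temporal operator. Case (B3) would put $\mathsf O$ in part (i) or (ii). In case (B1), $\mathsf O$ contains neither $\lF$ nor $\lG$, so it contains $\lX$. In case (B2), it contains $\lF$ or $\lG$, as it is not in part (i) or (ii). Up to duality, three cases remain.

\paragraph{When $\mathsf O$ is scanning.}
Let $\nu=\lceil(16n)^{1/3}\rceil$, and give the features distinct addresses in $[0,\nu-1]^3$. We use four symbols $c_0,c_1,c_2,c_3$. At level $0$, the pattern is $c_0$, and the text of an address is $\{c_0\}$ if it holds a true feature, and $\emptyset$ otherwise. At level $j\in[1,3]$, combine the $\nu$ texts that differ in the $j$-th coordinate into $T_0\{c_j\}\cdots T_{\nu-1}\{c_j\}$. For a feature whose $j$-th coordinate is $i$, replace its pattern $x$ by $c_j^i\,x\,c_j^{\nu-i}$. All occurrences of $c_j$ must be matched, so the new pattern embeds if and only if $x\preceq T_i$.

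Corollary~\ref{cor:par} now applies with $\ell_0=O(n^{1/3})$, $\ell_1=O(n)$ and twelve propositions. We get $N=O(n^{2+3\delta})$, and $\opt=O(n^{1/3+3\delta})$ if $\Phi$ is satisfiable. Against the bound $\Omega(n^{1-\delta}/\log n)$ of Corollary~\ref{cor:no}, this is a ratio above $N^{1/3-\eps}$ for small $\delta$.

\medskip
In the two other cases, take $n\le\lambda<2n$. An example consists of $\ell=O(n\log n)$ bits $e_1,\dots,e_\ell$. Each table $f_i$ has a circuit of size $O(\lambda)$. So, if $\Phi$ is satisfiable, Lemma~\ref{lem:core} shows that the label is computed by a circuit with at most $g=O(sn)$ NOR gates. We give encodings by words of size $O(g+\ell)=O(sn)$, on which any such circuit is simulated by a formula of size $O(sn)$. Then $N=O(h\lambda sn)=O(n^3)$. The ratio given by Corollary~\ref{cor:no} is $\Omega(n^{1-2\delta}/\log n)$, which exceeds $N^{1/3-\eps}$ for small $\delta$.

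\paragraph{When $\lX\in\mathsf O$ and $\mathsf O$ expresses $\land$ and $\lor$.}
At position $i\in[1,\ell]$, let $p$ hold if $e_i=1$, and let a second proposition $\bar p$ hold if $e_i=0$. The formulas $\lX^ip$ and $\lX^i\bar p$ give all the input bits and their negations, at total cost $O(\ell)$. Compute each gate together with its negation.

\paragraph{When $\lF\in\mathsf O$ and $\mathsf O$ expresses $\oplus$.}
Let $K=g+2\ell$. A proposition $c$ holds exactly at the positions $K,K-2,K-4,\dots$. Put $c_K=c$, $P_j=\lF c_j$ and $c_{j-1}=c_j\oplus P_j$. By downward induction, $c_j$ holds exactly at $j,j-2,\dots$, and $P_j$ holds exactly on $[0,j]$. For a bit $x$, write $xP_j$ for a formula that behaves like $P_j$ if $x=1$, and holds nowhere if $x=0$. We say that it stores $x$ at \emph{level} $j$.

For each $i\in[1,\ell]$, a proposition $q$ holds at position $g+2i-1$, and it holds at position $g+2i$ if $e_i=1$. It holds nowhere else. Put $q_\ell=q$ and, with $j=g+2i$,
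\[
E_i=\lF q_i\oplus P_{j-1},\qquad q_{i-1}=q_i\oplus E_i\oplus P_{j-1}\oplus P_{j-2}.
\]
By downward induction, $q_i$ is the restriction of $q$ to $[0,j]$, and $E_i$ holds only at $j$, exactly when $e_i=1$. So $\lF E_i$ stores $e_i$ at a level above $g$.

For levels $i<j$, checking the two values of $x$ shows that
\[
\lF(xP_j\oplus yP_i)\oplus xP_j\quad\text{behaves like}\quad(\neg x\land y)P_i .
\]
Two uses of this identity, the first with $y=1$, store at level $i$ the NOR of any two bits stored at higher levels. Assign the levels $g,g-1,\dots$ to the gates in topological order. The formula of the output gate has size $O(K)$, and its value at position $0$ is the output of the circuit. This completes the proof of Theorem~\ref{thm:fixed}.

\section{CTL and ATL learning}\label{sec:ctl}

Define $\opt$ for CTL, and for ATL with a fixed number of agents, as in~\cite{BNR}. Let $N$ be $|\prop|$ plus the total number of states in the sample.

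\begin{corollary}
All the hardness statements of Theorems~\ref{thm:det}, \ref{thm:input}, \ref{thm:one} and~\ref{thm:fixed} hold for CTL, and for ATL with any fixed number of agents.
\end{corollary}
\begin{proof}
We use the translation of~\cite{BNR}, which replaces a word $w$ by a lasso with $|w|$ states. Every state has a single successor, so path and strategy quantifiers have no effect. Erasing them does not increase the size of a formula, and neither does inserting one fixed quantifier before each temporal operator. Hence $\opt$, $N$ and $\prop$ are unchanged.
\end{proof}

\section{Conclusion and future work}

The $\NP$-completeness of learning LTL does not depend on having many propositions: one is enough. When the propositions are part of the input, the trivial approximation for full LTL has the best possible exponent unless $\NP=\mathsf{ZPP}$, and the same lower bound holds for all but two families of fragments with a binary operator.

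Two questions remain. First, our gap reductions are randomized, as is the hardness proof for $\{\lX,\oplus\}$. We do not know deterministic versions. Second, for a fixed set of propositions we do not know whether the exponents $1/2$ and $1/3$ can be raised to $1$. Our method does not go beyond $1/2$, because it needs about $B$ words, each of length at least about $B$, to exclude formulas of size $B$.

\appendix
\section{Proof of Theorem~\ref{thm:song}}\label{app}

The statement is due to Song~\cite{Song}. The idea of recovering assignments from the power sums of a sparse solution comes from~\cite{OpenAI}. The representation of a field element through its iterated powers is that of Parvaresh and Vardy~\cite{PV}.

\paragraph{Setting.}
By padding, let $\Phi$ have $m$ variables and $m$ clauses of three literals each, with $m$ large. Fix an integer $t\ge2$. Let $d=m^t$ and $J=d^t$, and let $q$ be the least power of two with $q\ge2tdm$. Construct an extension $\K=\F_q(\xi)$ of degree $m$, which takes deterministic polynomial time~\cite{Shoup}. Lagrange interpolation gives elements $\mu_p\in\K$ such that $g(\xi)=\sum_{p\in\F_q}\mu_p\,g(p)$ for all $g\in\F_q[X]$ of degree less than $q$. For $j<J$ with digits $j_0,\dots,j_{t-1}$ in base $d$, and for $a\in\F_q^t$, put $a^{[j]}=\prod_ia_i^{j_i}$.

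Let $\Tr\colon\K\to\F_2$ be the trace. Choose $\theta\in\K$ with $\Tr\theta=1$, and $\beta_1,\dots,\beta_m\in\K$ linearly independent over $\F_2$. Every assignment has the form $x_i=\Tr(\beta_i\alpha)$ for some $\alpha\in\K$. To a literal $\ell$ stating that $x_i=\eta$, where $\eta\in\F_2$, attach the polynomial $R_\ell(Z)=(Z^2+Z+\eta\theta)/\beta_i$. The elements of trace zero are those of the form $y^2+y$. So the assignment of $\alpha$ satisfies $\ell$ if and only if $\alpha\in R_\ell(\K)$.

\paragraph{The system.}
A \emph{table} is a family of unknowns $z_{p,a}\in\F_2$, indexed by $(p,a)\in\F_q\times\F_q^t$. It defines the $J\times J$ matrix
\[
M_{j,j'}=\sum_{p,a}z_{p,a}\,\mu_p\,a^{[j]}a^{[j']},\qquad 0\le j,j'<J,
\]
whose rank is at most the weight of the table. Take one main table, indexed by $0$, and one table $(C,\ell)$ for each of the three literals $\ell$ of each clause $C$. Impose the following conditions.
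\begin{enumerate}
\item[(E1)] In each table, $M_{j,j'}$ depends only on $j+j'$. Write $\Lambda(Z^{j+j'})$ for its value, and extend $\Lambda$ linearly to the polynomials of degree at most $2J-2$.
\item[(E2)] In each table, $\Lambda(Z^{2j})=\Lambda(Z^j)^2$ for all $j<J$.
\item[(E3)] $\Lambda^0(1)=1$.
\item[(E4)] $\Lambda^0(Z^j)=\sum_{\ell\in C}\Lambda^{C,\ell}(R_\ell^j)$ for all clauses $C$ and all $j<J/2$.
\end{enumerate}
Squaring is $\F_2$-linear, so this is an affine system over $\F_2$. It can be written down in polynomial time, and it has $n=(3m+1)q^{t+1}=\Theta(m^{(t+1)^2+1})$ unknowns.

\paragraph{If $\Phi$ is satisfiable.}
To \emph{store} $y\in\K$ in a table, take $g_0,\dots,g_{t-1}\in\F_q[X]$ of degree less than $m$ with $g_i(\xi)=y^{d^i}$. Set $z_{p,a}=1$ exactly when $a=(g_i(p))_i$. The polynomial $\prod_ig_i^{j_i+j'_i}$ has degree less than $q$, so $M_{j,j'}=y^{j+j'}$.

Store in the main table an element $\alpha$ whose assignment satisfies $\Phi$. For each clause $C$, pick a true literal $\ell$ and store in the table $(C,\ell)$ some $y$ with $R_\ell(y)=\alpha$. Leave the other tables zero. This is a solution of weight $(m+1)q=O(m^{t+2})$.

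\paragraph{If there is a solution of weight at most $J/8$.}
In each table, the first $\lfloor J/8\rfloor+1$ rows of $M$ are linearly dependent. So there is a non-zero $Q\in\K[Z]$ of degree at most $J/8$ with $\Lambda(QZ^j)=0$ for all $j<J$. Extend scalars to the algebraic closure $\overline\K$. On polynomials of degree less than $J$, the form $\Lambda$ factors through $\overline\K[Z]/(Q)$.

By (E2), we have $\Lambda(g^2)=\Lambda(g)^2$ on this algebra. Hence $\Lambda$ vanishes on nilpotents and takes the value $0$ or $1$ on idempotents. Decomposing the algebra along the roots of $Q$, we obtain a set $S\subseteq\overline\K$ with $|S|\le J/8$ and
\[
\Lambda(g)=\sum_{y\in S}g(y)\qquad\text{whenever }\deg g<J .
\]

By Vandermonde's determinant, if a multiset of at most $J/2$ elements has vanishing power sums for all $0\le j<J/2$, then all its multiplicities are even. We use this twice. First, the power sums of $S$ lie in $\K$, so $S$ is stable under the automorphism $y\mapsto y^{|\K|}$. Second, by (E4), for every $\alpha\in S^0$ and every clause $C$, there is an odd number of pairs $(\ell,y)$ with $\ell\in C$, $y\in S^{C,\ell}$ and $R_\ell(y)=\alpha$.

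By (E3), $|S^0|$ is odd, so $S^0$ contains an orbit of odd size. Take $\alpha$ in that orbit. Then $\K'=\K(\alpha)$ has odd degree over $\K$, so the trace $\Tr'\colon\K'\to\F_2$ satisfies $\Tr'\theta=1$. Consider the assignment $x_i=\Tr'(\beta_i\alpha)$, and let $C$ be a clause. Each $R_\ell$ is quadratic, so for some $\ell\in C$ exactly one $y\in S^{C,\ell}$ satisfies $R_\ell(y)=\alpha$. Being unique, this $y$ is fixed by every automorphism over $\K'$, so $y\in\K'$. If $\ell$ states that $x_i=\eta$, then
\[
\Tr'(\beta_i\alpha)=\Tr'(y^2+y)+\eta\Tr'\theta=\eta .
\]
Thus the assignment satisfies every clause.

\medskip
The two thresholds are $O(m^{t+2})$ and $m^{t^2}/8$. For $t$ large enough in terms of $\delta$, the first is at most $n^\delta$ and the second is at least $n^{1-\delta}$.\qed

\begin{thebibliography}{99}\small
\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, M.~Warmuth. Occam's razor. \emph{Inf. Process. Lett.} 24(6), 1987.
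\bibitem{BNR} B.~Bordais, D.~Neider, R.~Roy. The complexity of learning temporal properties. arXiv:2408.04486, 2024. Conference version: The complexity of learning LTL, CTL and ATL formulas, \emph{STACS} 2025.
\bibitem{tC} B.~ten Cate. Fitting and learning basis-restricted propositional formulas. arXiv:2609.08961, 2026.
\bibitem{CRGS} B.~Cavalar, S.~F.~de Rezende, M.~Gray, R.~Santhanam. ETH-hardness of learning monotone circuits and approximating their size. arXiv:2607.12331, 2026.
\bibitem{FL} N.~Fijalkow, G.~Lagarde. The complexity of learning linear temporal formulas from examples. \emph{ICGI} 2021.
\bibitem{Hirahara} S.~Hirahara. NP-hardness of learning programs and partial MCSP. \emph{FOCS} 2022.
\bibitem{HN} S.~Hirahara, M.~Nanashima. A sharp characterization of Pessiland. ECCC TR26-052, 2026.
\bibitem{Karp} R.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
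\bibitem{KV} M.~Kearns, L.~Valiant. Cryptographic limitations on learning Boolean formulae and finite automata. \emph{J. ACM} 41(1), 1994.
\bibitem{KS} A.~Ku\v{c}era, J.~Strej\v{c}ek. The stuttering principle revisited. \emph{Acta Informatica} 41, 2005.
\bibitem{MFL} C.~Mascle, N.~Fijalkow, G.~Lagarde. Learning temporal formulas from examples is hard. arXiv:2312.16336.
\bibitem{NG} D.~Neider, I.~Gavran. Learning linear temporal properties. \emph{FMCAD} 2018.
\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OpenAI} OpenAI. Closest vector problem. Chapter~7 of a technical report, August 2026.
\bibitem{PV} F.~Parvaresh, A.~Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. \emph{FOCS} 2005.
\bibitem{PW} L.~Pitt, M.~Warmuth. The minimum consistent DFA problem cannot be approximated within any polynomial. \emph{J. ACM} 40(1), 1993.
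\bibitem{Pnueli} A.~Pnueli. The temporal logic of programs. \emph{FOCS} 1977.
\bibitem{Sherstov} A.~Sherstov. The pattern matrix method. \emph{SIAM J. Comput.} 40(6), 2011.
\bibitem{Shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54, 1990.
\bibitem{Song} Z.~Song. Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$. Cryptology ePrint Archive, Paper 2026/1655.
\end{thebibliography}

\end{document}
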